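\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
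\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\id}{id}

\title{Vector bundles on a Tate curve and its skeleton: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gross, Ulirsch, and Zakharov identified the skeleton of the moduli space of semistable bundles on a Tate curve with a moduli space of tropical bundles on a circle. We give a short proof of their theorem. One formula parametrizes both moduli spaces, and in the resulting coordinates tropicalization is the valuation. The proof uses neither Atiyah's classification nor results on skeletons of Jacobians, and it works in every characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A tropical moduli space can often be found inside the Berkovich analytification of an algebraic one, as its skeleton. This was shown for Jacobians in~\cite{BR} and for the moduli space of curves in~\cite{ACP}. Gross, Ulirsch, and Zakharov~\cite{GUZ} obtained a result of this kind for vector bundles of arbitrary rank on a Tate curve, using the tropical vector bundles of Allermann~\cite{All}. Their proof draws on the classification of bundles on elliptic curves and on several comparison theorems for skeletons. In this article we deduce the result from the definitions, Abel's theorem, and the Riemann--Roch formula.

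Let $K$ be an algebraically closed field, complete with respect to a non-trivial valuation $\val\colon K^\ast\to\R$. Fix $q\in K^\ast$ with $\ell=\val(q)>0$. Let $X$ be the Tate curve with $X^{\an}=\Gm^{\an}/q^\Z$, and let $\Gamma=\R/\ell\Z$ be its minimal skeleton. We also fix $n\geq 1$ and $d\in\Z$, and put
\[
h=\gcd(n,d),\qquad r=n/h,\qquad e=d/h \ .
\]

\subsection*{Tropicalization as a retraction}
Denote by $M_{n,d}(X)$ the moduli space of semistable bundles of rank $n$ and degree $d$ on $X$, and by $\rho$ the retraction of $M_{n,d}(X)^{\an}$ onto its skeleton $\Sigma(M_{n,d}(X))$. On the tropical side, the main component $M^\oplus_{n,d}(\Gamma)$ consists of the direct sums of $h$ stable bundles of rank $r$ and degree $e$ on $\Gamma$. We recall the definitions of these objects, and of the tropicalization map, where they are first needed.

\begin{maintheorem}[Theorem~\ref{thm_main}]\label{mainthm}
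There is a natural isomorphism $J$ for which the following triangle commutes:
\[
\begin{tikzcd}
& M_{n,d}(X)^{\an}\arrow[ld,"\trop"']\arrow[rd,"\rho"] & \\
M^\oplus_{n,d}(\Gamma)\arrow[rr,"J"',"\sim"] & & \Sigma\big(M_{n,d}(X)\big) \ .
\end{tikzcd}
\]
\end{maintheorem}

An isomorphism is here a homeomorphism that identifies the piecewise integral affine structures. For $K$ of characteristic zero, this is \cite[Theorem D]{GUZ}.

\subsection*{One formula for both moduli spaces}
Let $\tX$ be the Tate curve with parameter $q^r$, let $\tGa=\R/r\ell\Z$, and write $f\colon\tX\to X$ and $f^{\trop}\colon\tGa\to\Gamma$ for the quotient maps. For $a\in K^\ast$ and $x\in\R$ we set
\begin{equation}\label{eq_bundles}
\begin{aligned}
L_a&=\calO_{\tX}\big([a]+(e-1)[1]\big), &\qquad E(a)&=f_\ast L_a \ ,\\
L^{\trop}_x&=\calH_{\tGa}\big([x]+(e-1)[0]\big), & E^{\trop}(x)&=f^{\trop}_\ast L^{\trop}_x \ .
\end{aligned}
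\end{equation}
The tropicalization of $E(a)$ is $E^{\trop}(\val a)$ by definition. Because $r$ and $e$ are coprime, the bundle $E(a)$ remembers exactly the class of $a$ modulo $q^\Z$, and $E^{\trop}(x)$ exactly the class of $x$ modulo $\ell\Z$. The main point is that every stable bundle of slope $e/r$ is some $E(a)$. This follows by taking a zero of a single determinant on $\tX$ (Proposition~\ref{prop_stable}). In these coordinates both $\trop$ and $\rho$ become the map $\sum[a_i]\mapsto\sum[\val a_i]$.

\subsection*{Earlier work and further remarks}
The proof in~\cite{GUZ} relies on Atiyah's classification~\cite{Ati}, on Tu's description of the moduli space~\cite{Tu}, and on the indecomposability of push-forwards~\cite{Oda,BBDG}. It then passes to rank one by taking determinants, and applies the comparison theorems of~\cite{BR} for Jacobians and of~\cite{BU} for symmetric powers. Two generalizations have appeared since, both phrased in terms of essential skeletons. The one in~\cite{GKUW}, for abelian varieties in characteristic zero, rests on Mukai's classification of semi-homogeneous bundles and on Fourier--Mukai transforms. The one in~\cite{GKUZ}, for reductive groups in equicharacteristic zero, rests on Fr\u{a}\c{t}il\u{a}'s description of the moduli of principal bundles~\cite{Fra}. We use none of these results, and we do not reprove the two generalizations. Beyond textbook facts on curves and analytic spaces, we quote only the constructions of the objects in Theorem~\ref{mainthm}.

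Several ideas below are borrowed. Describing bundles as push-forwards along isogenies goes back to Oda~\cite{Oda}. Section~\ref{sec_circle} condenses the computation in \cite[Section 3]{GUZ}. The pull-back argument in Proposition~\ref{prop_stable}~(ii) and the descent in Corollary~\ref{cor_moduli} occur in \cite[Section 1.2]{GKUW}. The determinant of sections is used by Friedman, Morgan, and Witten in degree zero \cite[Theorem 1.2]{FMW}. Proposition~\ref{prop_skeleton} is the Tate curve case of results in \cite{Shen} and~\cite{BU}, and its proof is what their arguments become in the coordinate of $\Gm$. Our simplification has two sources. We run the determinant argument on the cover $\tX$, where it handles every slope at once and replaces the classification theory. We then use $a$, rather than the determinant line bundle, as the coordinate on the moduli space, so that Jacobians are not needed.

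\section{Vector bundles on a metric circle}\label{sec_circle}

\subsection{Line bundles}
Let $C=\R/\lambda\Z$, and let $\calH_C$ be the sheaf of locally affine functions with integer slopes. A \emph{line bundle} on $C$ is an $\calH_C$-torsor. A divisor is \emph{principal} if it records the jumps in slope of a continuous piecewise affine function with integer slopes. The assignment $D\mapsto\calH_C(D)$ identifies divisor classes with isomorphism classes of line bundles \cite[Proposition 4.6]{MZ}. Abel's theorem takes the following form.

\begin{lemma}\label{lem_Abel}
Two divisors of the same degree on $C$ are linearly equivalent if and only if they have the same sum in the group $C$.
\end{lemma}

\begin{proof}
Write their difference as $\sum m_i[x_i]$, so that $\sum m_i=0$. After a rotation we may assume $0<x_i<\lambda$. The functions on $[0,\lambda]$ with these jumps in slope are
\[
g(t)=c+st+\sum m_i\max(t-x_i,0),\qquad c\in\R,\ s\in\Z \ .
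\]
The slopes of $g$ at the two ends agree, and $g(\lambda)-g(0)=s\lambda-\sum m_ix_i$. So the difference is principal exactly when $\sum m_ix_i\in\lambda\Z$.
\end{proof}

\subsection{The main component}
A \emph{vector bundle} of rank $n$ on $\Gamma$ is an $S_n\ltimes\calH_\Gamma^n$-torsor. The permutations in a cocycle glue an $n$-sheeted covering of $\Gamma$, and its functions glue a line bundle on that covering. A change of trivializations renumbers the sheets and retrivializes the line bundle. Up to isomorphism, a vector bundle is therefore the same as a covering with a line bundle $L$ on it. It is called the \emph{push-forward} of $L$, and its degree is $\deg L$.

Direct sums are disjoint unions, and subbundles are unions of connected components. Some component always has slope at least that of the whole bundle, so a bundle is stable if and only if its covering is connected. The only connected covering of degree $r$ is $\tGa$. Thus $M^\oplus_{n,d}(\Gamma)$ is a quotient of $\Pic_e(\tGa)^h$, from which it receives its topology and integral affine structure.

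\begin{proposition}\label{prop_tropical}
The rule $\sum_{i=1}^h[x_i]\mapsto\bigoplus_{i=1}^hE^{\trop}(x_i)$ defines an isomorphism
\[
\varphi^{\trop}\colon\Sym^h\Gamma\longrightarrow M^\oplus_{n,d}(\Gamma) \ .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_Abel}, the map $x\mapsto L_x^{\trop}$ identifies $\R/r\ell\Z$ with $\Pic_e(\tGa)$, and the generator $t\mapsto t+\ell$ of the deck group carries $L_x^{\trop}$ to $L^{\trop}_{x+e\ell}$. Hence $E^{\trop}(x)\simeq E^{\trop}(y)$ if and only if
\[
y-x\in e\ell\Z+r\ell\Z=\ell\Z \ .
\]
An isomorphism of direct sums matches up the components of the two coverings, so the summands are unique up to order.
\end{proof}

\section{Semistable bundles on a Tate curve}

By an \emph{extension} $K'$ of $K$ we always mean a complete and algebraically closed valued extension. Tate's uniformization~\cite{Tate} gives isomorphisms of groups $X(K')=K'^\ast/q^\Z$ and $\tX(K')=K'^\ast/q^{r\Z}$. The map $f$ is the quotient by the free action of $\Z/r\Z$ generated by $z\mapsto qz$, so it is an \'etale Galois cover in every characteristic.

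\subsection{Stable bundles}
We use two formal consequences of the definition of stability. A direct sum of line bundles of equal degree is semistable, and a non-zero map between stable bundles of equal slope is an isomorphism. The next proposition is stated over $K$, but applies equally to every extension.

\begin{proposition}\label{prop_stable}
The bundles $E(a)$ from~\eqref{eq_bundles} have the following properties.
\begin{enumerate}[(i)]
\item Each $E(a)$ is stable of rank $r$ and degree $e$.
\item We have $E(a)\simeq E(b)$ if and only if $b/a\in q^\Z$.
\item Every stable bundle of slope $e/r$ on $X$ is isomorphic to some $E(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Abel's theorem, $a\mapsto L_a$ identifies $K^\ast/q^{r\Z}$ with $\Pic_e(\tX)$, and $z\mapsto qz$ carries $L_a$ to $L_{aq^e}$. Since $f$ is \'etale and Galois, it follows that
\begin{equation}\label{eq_pullback}
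f^\ast E(a)\simeq\bigoplus_{j=0}^{r-1}L_{aq^{je}} \ .
\end{equation}

(i) In genus one the degree equals the Euler characteristic, which $f_\ast$ preserves. So $E(a)$ has rank $r$ and degree $e$. A subbundle of larger slope would pull back to a subbundle of larger slope in the semistable bundle~\eqref{eq_pullback}. A proper non-zero subbundle of equal slope is excluded by $\gcd(r,e)=1$.

(ii) If $E(a)\simeq E(b)$, then by~\eqref{eq_pullback} the line bundle $L_b$ maps non-trivially, and hence isomorphically, to a deck translate of $L_a$. Conversely, deck translates have isomorphic push-forwards. So $E(a)\simeq E(b)$ if and only if $b/a\in q^{e\Z+r\Z}=q^\Z$.

(iii) Let $F$ be stable of rank $m$ and slope $e/r$, so that $\deg f^\ast F=me$. Choose a line bundle $N$ of degree $e+1$ on $\tX$. Then $V=(f^\ast F)^\vee\otimes N$ has rank $m$ and degree $m$. By Riemann--Roch it has $m$ linearly independent global sections $s_1,\ldots,s_m$. Since $\det V$ has positive degree, its section $s_1\wedge\cdots\wedge s_m$ vanishes at some point $p\in\tX(K)$. Hence a non-trivial $K$-linear combination of the $s_i$ vanishes at $p$, and this combination is a non-zero map
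\[
f^\ast F\longrightarrow N(-p) \ .
\]
The target has degree $e$, so it is some $L_a$. By adjunction we obtain a non-zero map $F\to f_\ast L_a=E(a)$, which is an isomorphism by~(i).
\end{proof}

\subsection{The moduli space}
We need only the following properties of $M_{n,d}(X)$, which come with its construction on any smooth projective curve (see \cite[Theorem 4.3.4]{HL}, and \cite[Theorem 0.2]{Lan} for arbitrary characteristic). It is a projective scheme, and every family of semistable bundles of rank $n$ and degree $d$ induces a morphism to it. Its $K'$-points are the semistable bundles of that rank and degree on $X_{K'}$, where two are identified if they have the same stable Jordan--H\"older factors, counted with multiplicity. It is normal, being a good quotient of a smooth open subset of a Quot scheme.

\begin{corollary}\label{cor_moduli}
The rule $\sum_{i=1}^h[a_i]\mapsto\bigoplus_{i=1}^hE(a_i)$ defines a morphism
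\[
\varphi\colon\Sym^hX\longrightarrow M_{n,d}(X) \ ,
\]
and $\varphi^{\an}$ is a homeomorphism. In characteristic zero $\varphi$ is an isomorphism.
\end{corollary}

\begin{proof}
The $L_a$ form a family of line bundles, given by the divisor $\Delta+(e-1)(\tX\times\{1\})$ on $\tX\times\tX$, where $\Delta$ is the diagonal. Pushing forward along $\id\times f$ and taking direct sums, we obtain a morphism $\tX^h\to M_{n,d}(X)$. By Proposition~\ref{prop_stable}~(ii) it is invariant under $S_h\ltimes(\Z/r\Z)^h$; this may be checked on $K$-points, as $\tX^h$ is reduced. So it descends to the quotient $\Sym^hX$.

Proposition~\ref{prop_stable}, applied to the Jordan--H\"older factors, says that $\varphi$ is bijective on $K'$-points for every extension $K'$. The points of an analytification are the points with values in extensions, two being identified when they agree over a common extension. Thus $\varphi^{\an}$ is a continuous bijection of compact Hausdorff spaces. Finally, in characteristic zero a bijective morphism onto a normal variety is an isomorphism, by Zariski's main theorem.
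\end{proof}

\begin{remark}\label{rem_Tu}
Tu's identification of $M_{n,d}(X)$ with $\Sym^hX$, which is the one used in~\cite{GUZ}, records the determinants of the Jordan--H\"older factors in $\Pic_e(X)\simeq X$. By \cite[Exercise IV.2.6]{Har} we have $\det E(a)\simeq\det(f_\ast\calO_{\tX})\otimes\calO_X([a]+(e-1)[1])$. So it differs from $\varphi^{-1}$ only by a translation of $X$.
\end{remark}

\section{Tropicalization and the skeleton}

In this section we compare both $\trop$ and $\rho$ with the surjection
\[
v\colon(\Sym^hX)^{\an}\longrightarrow\Sym^h\Gamma,\qquad \sum_{i=1}^h[a_i]\longmapsto\sum_{i=1}^h[\val a_i] \ ,
\]
where the $a_i$ lie in any extension of $K$. Recall that a continuous surjection of compact Hausdorff spaces is a quotient map. This applies to $(X^h)^{\an}\to(\Sym^hX)^{\an}$, so $v$ is continuous, and it then applies to $v$ itself.

\subsection{The tropicalization map}
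The map $\trop$ of \cite[Section 7.3]{GUZ} is given by the following recipe. Represent a point of $M_{n,d}(X)^{\an}$ by a bundle $\bigoplus_{i=1}^hf_\ast\calO(D_i)$, where the $D_i$ are divisors of degree $e$ on $\tX_{K'}$. This is possible by Corollary~\ref{cor_moduli}. Its tropicalization is $\bigoplus_{i=1}^hf^{\trop}_\ast\calH_{\tGa}(\val D_i)$, where $\val\colon\tX(K')\to\tGa$ is applied to each point of $D_i$.

\begin{proposition}\label{prop_trop}
The map $\trop$ is well defined, and $\trop\circ\varphi^{\an}=\varphi^{\trop}\circ v$.
\end{proposition}

\begin{proof}
Write $D_i=\sum_km_{ik}[b_{ik}]$ and put $a_i=\prod_kb_{ik}^{m_{ik}}$. Then $\calO(D_i)\simeq L_{a_i}$ by Abel's theorem, and $\calH_{\tGa}(\val D_i)\simeq L^{\trop}_{\val a_i}$ by Lemma~\ref{lem_Abel}. So the given point is $\varphi^{\an}(D)$ for $D=\sum[a_i]$, and the recipe returns $\varphi^{\trop}(v(D))$. As $\varphi^{\an}$ is injective, the result does not depend on any choices.
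\end{proof}

\subsection{The retraction}
We recall the definition of Berkovich's retraction \cite[Section 5]{Ber}. A polystable model over the valuation ring of $K$ is, \'etale locally, a product of a smooth factor and factors $t_0\cdots t_m=\pi$, where $\pi$ is a non-zero constant of positive valuation. Each stratum of the special fiber contributes an open polysimplex to the skeleton, with integral affine coordinates $\val t_j$. The retraction sends a point to the polysimplex of the stratum containing its reduction, and keeps the values $\val t_j$. In a chart without smooth factor, the points of the skeleton are the monomial valuations in the $t_j$.

Choose any subdivision of $\Gamma$ with at least two vertices, all in $\val(K^\ast)$. It determines a semistable model $\calX$ of $X$, whose special fiber is a cycle of projective lines. The edge from $\val\alpha$ to $\val\beta$ corresponds to the chart
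\begin{equation}\label{eq_chart}
t_0t_1=\beta/\alpha,\qquad t_0=z/\alpha,\quad t_1=\beta/z \ ,
\end{equation}
whose generic fiber is the closed annulus over that edge. For the skeleton of $\Sym^hX$, the article~\cite{GUZ} refers to two constructions. We treat both, although either one suffices.
\begin{enumerate}[(a)]
\item Shen \cite[Section 6]{Shen} takes the retraction attached to the polystable model $\calX^h$ and passes to the quotient by $S_h$.
\item Brandt and Ulirsch~\cite{BU}, for $K$ containing its residue field, use the model that parametrizes pairs $(\calX',D)$. Here $\calX'$ arises from $\calX$ by replacing nodes with chains of lines, and $D$ is a relative effective divisor of degree $h$ that avoids the nodes and meets every new line. The polystable coordinates $t_j$ are the smoothing parameters of the nodes of $\calX'$.
\end{enumerate}

\begin{proposition}\label{prop_skeleton}
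In either construction, the retraction equals $\sigma\circ v$ for an isomorphism
\[
\sigma\colon\Sym^h\Gamma\longrightarrow\Sigma(\Sym^hX) \ .
\]
\end{proposition}

\begin{proof}
(a) For $x\in\R^h$ let $\gamma(x)\in(\Gm^h)^{\an}$ be the Gauss valuation
\[
\sum_{u\in\Z^h}c_uz^u\longmapsto\min_u\big(\val c_u+\langle u,x\rangle\big) \ .
\]
By~\eqref{eq_chart}, the polystable coordinates on $\calX^h$ are constant multiples of the $z_i^{\pm1}$. So its retraction sends the class of $(a_1,\ldots,a_h)$ to the class of $\gamma(\val a_1,\ldots,\val a_h)$. The map $\gamma$ is a continuous section of $\val$. It commutes with permutations, and it turns translation of $x_i$ by $\ell$ into multiplication of $z_i$ by $q$. Hence it descends to a continuous section $\sigma$ of $v$, and the retraction descends to $\sigma\circ v$. Being a section, $\sigma$ is a homeomorphism onto its image. In the integral affine coordinates $\val z_i$ it is the identity.

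(b) The pairs in the special fiber with given dual graph (as a subdivision of that of $\calX$) and given multidegree form a single stratum. Indeed, these data are constant on strata, and each such locus is connected, since the positions of the $h$ points are parametrized by $\Gm^h$. The nodes in each chain are ordered by the orientation of $\Gamma$, so no open polysimplex is glued to itself.

Now let $D=\sum[a_i]$ be a $K'$-point of $\Sym^hX$. Subdivide $\Gamma$ further at the points $\val a_i$, and let $\calX'$ be the resulting model of $X_{K'}$. The point $a_i$ reduces to a smooth point of the line belonging to the vertex $\val a_i$. So $\calX'$ and the closure of $D$ form the pair that extends $D$. Its multidegree is $v(D)$, and by~\eqref{eq_chart} the valuations of its smoothing parameters are the edge lengths of the new subdivision.

The retraction of $D$ thus records the combinatorial type of $v(D)$ and the distances between consecutive vertices. These data and $v(D)$ determine each other, so the retraction is $\sigma\circ v$ for a bijection $\sigma$. Since $v$ is a quotient map, $\sigma$ is continuous, and hence a homeomorphism. On each cell it is the unimodular change of coordinates from positions to their successive differences.
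\end{proof}

\subsection{The comparison theorem}
The skeleton of $M_{n,d}(X)^{\an}$ and the retraction $\rho$ are, by definition, those of $(\Sym^hX)^{\an}$, transported along $\varphi^{\an}$. By Remark~\ref{rem_Tu}, transporting along Tu's identification instead only replaces $\calX$ by a translate. Since $\calX$ was arbitrary, this covers the definition in~\cite{GUZ}.

\begin{theorem}\label{thm_main}
The map $J=\varphi^{\an}\circ\sigma\circ(\varphi^{\trop})^{-1}$ is an isomorphism from $M^\oplus_{n,d}(\Gamma)$ onto $\Sigma(M_{n,d}(X))$, and $J\circ\trop=\rho$.
\end{theorem}

\begin{proof}
The first claim follows from Propositions~\ref{prop_tropical} and~\ref{prop_skeleton}. Propositions~\ref{prop_trop} and~\ref{prop_skeleton} give
\[
J\circ\trop\circ\varphi^{\an}=J\circ\varphi^{\trop}\circ v=\varphi^{\an}\circ\sigma\circ v=\rho\circ\varphi^{\an} \ ,
\]
and $\varphi^{\an}$ is surjective by Corollary~\ref{cor_moduli}.
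\end{proof}

Like $v$, the map $\trop$ is continuous, proper, and surjective onto $M^\oplus_{n,d}(\Gamma)$. In particular, $J$ is the only map with $J\circ\trop=\rho$, so it does not depend on the coordinates used to construct it.

\end{document}
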